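\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}[5]{\,{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\,;#5\right)}

\begin{document}

\title[Gibbs samplers and continuous Hahn functions]{Gibbs samplers with conjugate priors and continuous Hahn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

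\begin{abstract}
The Gibbs samplers for the negative binomial, gamma and hyperbolic secant families with conjugate priors are diagonalized. These are the three families with quadratic variance for which the orthogonal polynomial method of Diaconis, Khare and Saloff-Coste fails. The transition operator is shown to be an explicit function of a second order operator, which comes from the Casimir element in the tensor product of a positive and a negative discrete series representation of $\su(1,1)$. The spectrum consists of finitely many eigenvalues and an interval. For the hyperbolic secant family the interval has multiplicity two, and the eigenfunctions are continuous Hahn functions. The exact asymptotics of the total variation distance and a Gaussian cutoff profile are obtained for all values of the parameters.
\end{abstract}

\maketitle

\section{Introduction}
The question studied here belongs to the theory of Markov chains, and the answer is suggested by the representation theory of $\su(1,1)$. Given a likelihood $f_\te(x)$ and a prior for $\te$, the Gibbs sampler alternately draws $\te$ given $x$ and $x$ given $\te$. Its speed of convergence is known exactly in few cases. The basic examples are due to Diaconis, Khare and Saloff-Coste \cite{DKS1}, who considered the six exponential families with quadratic variance function, see Morris \cite{Mo}, together with their conjugate priors \cite{DY}. For the binomial, Poisson and normal families they diagonalized the sampler by Hahn, Meixner and Hermite polynomials.

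For the other three families (negative binomial, gamma and hyperbolic secant) the stationary law has only finitely many moments. There is no basis of orthogonal polynomials, and the spectral problem was left open; see also Letac \cite{Le}. In \cite{DKS2} the same authors obtained total variation bounds for models of this kind from stochastic monotonicity and the linear eigenfunction. That method needs a finite prior mean, and it does not describe the spectrum. To our knowledge the spectrum has not been determined since.

In this paper we solve the three remaining cases. Let $r>0$ be the shape parameter of the likelihood, let $a>0$ be the tail index of the prior, and put
\begin{equation}\label{beta}
\beta(s)=\frac{\Ga(r+s)\,\Ga(r+a-s)}{\Ga(r)\,\Ga(r+a)}.
\end{equation}
For each of the three families the spectrum of the sampler turns out to be
\[
\{\beta(j):\ j\in\Z,\ 0\le j<a/2\}\ \cup\ [0,\beta(a/2)].
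\]
From every starting point, with at most one exception, the total variation distance after $n$ steps is asymptotic to a positive constant times
\[
\beta(1)^n\quad(a>2),\qquad n^{-1/2}\beta(1)^n\quad(a=2),\qquad n^{-3/2}\beta(a/2)^n\quad(a<2).
\]
The number $\beta(1)=r/(r+a-1)$ is the rate given by the linear eigenfunction. So this known rate is the true one for $a\ge2$, it is too pessimistic for $1<a<2$, and for $a\le1$ it is replaced by a rate of a different nature. We also prove that the sampler started far out has a cutoff, and we find its profile.

The method is based on an idea of Groenevelt, Koelink and Rosengren \cite{GKR}. They write the Casimir operator of the tensor product $\pi^+_{k_1}\otimes\pi^-_{k_2}$ in a hyperbolic basis. It then becomes a difference operator with imaginary shifts, which they analyse by contour shifts and Wronskians. Its eigenfunctions are non-polynomial ${}_3F_2$-series, the continuous Hahn functions. The spectrum consists of a doubled continuous part and finitely many points, and only the latter correspond to polynomials. We observe that the hyperbolic secant sampler lives in this tensor product, with $2k_1=r+a+1$ and $2k_2=r$, and that the eigenfunctions missing from \cite{DKS1} are the continuous Hahn functions. The negative binomial and gamma families correspond in the same way to elliptic and parabolic bases, cf.~\cite{GK}, \cite{Gr}. The main step is a factorization of the Casimir operator that links the samplers with parameters $r$ and $r+1$. The proofs are analytic and do not use representation theory.

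Two other ingredients have a history. Our product formula for the transition operator is an analogue of Berezin's formula \cite{Be} for the Berezin transform on the hyperbolic plane; for line bundles see Zhang \cite{Zh}. In the variable $\te$ the Casimir operator generates a Pearson diffusion, whose spectral theory is classical, see Wong \cite{Wo} and Avram, Leonenko and \v Suvak \cite{ALS}. We rederive the part of it that we need.

Section \ref{sec:fam} describes the three samplers. In section \ref{sec:prod} we prove the product formula. Section \ref{sec:spec} contains the spectral decomposition and the eigenfunctions. In section \ref{sec:conv} we determine the speed of convergence, and we apply the results to the usual sampler for Student's distribution.

\medskip
\emph{Notations.} We use standard notation for hypergeometric series and for the Pochhammer symbol $(c)_n$. Tricomi's function is $U$, and $\psi=\Ga'/\Ga$. Inner products are linear in the first argument. The total variation distance of two probability measures is half the $L^1$-distance of their densities.

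\section{The three samplers}\label{sec:fam}
In this section we collect the formulas for the three models. We refer to them as (NB), (G) and (HS).

\medskip
\textbf{The likelihoods.} For $r>0$ let
\[
f_\te(x)=e_r(x,\te)\,\nu_r(x),\qquad e_r(x,\te)=e^{\te x}\ell(\te)^r,
\]
with the following data.
\[
\begin{array}{c|c|c|c|c|c}
 & x & \te & \ell(\te) & \nu_r(x) & V(u)\\ \hline
\text{(NB)} & \Z_{\ge0} & (-\infty,0) & 1-e^\te & (r)_x/x! & u^2+u\\[2pt]
\text{(G)} & (0,\infty) & (-\infty,0) & -\te & x^{r-1}/\Ga(r) & u^2\\[2pt]
\text{(HS)} & \R & (-\frac\pi2,\frac\pi2) & \cos\te & \dfrac{2^{r-2}}{\pi\Ga(r)}\big|\Ga(\frac{r+ix}2)\big|^2 & u^2+1
\end{array}
\]
In case (NB), $dx$ means counting measure. The mean parameter is $u=-\ell'(\te)/\ell(\te)$, and $du/d\te=V(u)$. The law $f_\te$ has mean $ru$ and variance $rV(u)$. We have $V'(u)=2u+\eps$, where $\eps=1$ in case (NB) and $\eps=0$ otherwise. Functions of $\te$ are also regarded as functions of $u\in I$, where $I=[0,\infty)$, $(0,\infty)$, $\R$ in the three cases.

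\medskip
\textbf{The conjugate priors.} These are the probability measures
\[
\Pi(d\te)=N^{-1}e^{b\te}\ell(\te)^{a-1}\,d\te=w(u)\,du,\qquad a>0,
\]
with $b>0$ in cases (NB), (G) and $b\in\R$ in case (HS). The function $Nw(u)$ equals, respectively,
\[
u^{b-1}(1+u)^{-a-b},\qquad u^{-a-1}e^{-b/u},\qquad (1+u^2)^{-(a+1)/2}e^{b\arctan u}.
\]
Put $C_\pm=\lim_{u\to\pm\infty}|u|^{a+1}w(u)$. Then $C_+=1/N$ and $C_-=0$ in cases (NB), (G), and $C_\pm=e^{\pm\pi b/2}/N$ in case (HS).

Let $Z_r(x)=\int e_r(x,\te)\,\Pi(d\te)$. The marginal density of $x$ is $m=Z_r\nu_r$. The posterior has the bounded density $q_x=e_r(x,\cdot)/Z_r(x)$ with respect to $\Pi$. Throughout we write
\[
R=r+a+1,\qquad y=x+b-\eps.
\]
The beta integral, the gamma integral and Cauchy's beta integral show that the weight $\omega_r=\nu_r/Z_r$ is given by
\begin{equation}\label{omega}
\omega_r(x)=\frac{N}{\Ga(r)\Ga(r+a)}\times
\begin{cases}
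\dfrac{\Ga(x+r)\,\Ga(y+R)}{\Ga(x+1)\,\Ga(y+1)}, & \text{(NB)},\\[8pt]
x^{r-1}y^{R-1}, & \text{(G)},\\[4pt]
2^{2r+a-3}\pi^{-2}\,\big|\Ga(\frac{r+ix}2)\Ga(\frac{R+iy}2)\big|^2, & \text{(HS)}.
\end{cases}
\end{equation}

\medskip
\textbf{The Gibbs operators.} Starting from $x_0$, draw $\te_n$ from the posterior given $x_n$, and draw $x_{n+1}$ from $f_{\te_n}$. The conditional expectations
\[
Ag(x)=\int g\,q_x\,d\Pi,\qquad A^*h(\te)=\int h(x)f_\te(x)\,dx
\]
are contractions between $L^p(\Pi)$ and $L^p(m)$ for $p=1,2$, and they are adjoint to each other. Both are injective on $L^1$, by the uniqueness theorems for Laplace transforms and for moments on $[0,1]$. The chains $(\te_n)$ and $(x_n)$ have the transition operators
\[
K=K_r=A^*A\ \text{ on }L^2(\Pi),\qquad \widetilde K=AA^*\ \text{ on }L^2(m).
\]
By the polar decomposition of $A$ these are unitarily equivalent.

\medskip
\textbf{The Pearson operator.} Define
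\begin{equation}\label{L}
\begin{split}
\cL g&=\frac1w\,(Vw\,g_u)_u=Vg_{uu}+\big(b-(a-1)u\big)g_u\\
&=V^{-1}\big[g_{\te\te}+\big(b-\eps-(a+1)u\big)g_\te\big].
\end{split}
\end{equation}
It does not depend on $r$. Let $\cC$ be the space of smooth functions of $u$ with compact support in $I$. In case (NB) they need not vanish at $u=0$. Since $Vw=O(u^b)$ there, $-\cL$ is symmetric and non-negative on $\cC$ in all cases.

We use the cutoff functions $\chi_k=\chi(z/k)$, where $z=\int_1^uV^{-1/2}$ and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. For large $k$ they belong to $\cC$, and in case (NB) they equal $1$ near $u=0$. Moreover $\chi_k\to1$ and $V(\chi_k')^2=O(k^{-2})$.

\begin{lem}\label{lem:sa}
The operator $-\cL$ is essentially self-adjoint on $\cC$.
\end{lem}
\begin{proof}
Let $v\in L^2(\Pi)$ be real and orthogonal to $(1-\cL)\cC$. Then $v$ is smooth in the interior of $I$, and $\cL v=v$. Multiplying by $\chi_k^2v$ and integrating by parts gives
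\[
0=\int\big(\chi_k^2v^2+V\chi_k^2v'^2+2V\chi_k\chi_k'vv'\big)\,d\Pi\ \ge\ \int\big(\chi_k^2-V\chi_k'^2\big)v^2\,d\Pi .
\]
Letting $k\to\infty$ we find $v=0$.

In case (NB) we must check that the boundary term $Vwvv'$ vanishes at $0$. Testing against a function equal to $1$ near $0$ shows that $Vwv'\to0$. Hence $Vwv'=\int_0^uvw=O(u^{b/2})$ by the Cauchy--Schwarz inequality. So $v'=O(u^{-b/2})$, and $Vwvv'=O(u+u^{b/2}|\log u|)$.
\end{proof}

We denote the closure of $-\cL$ by $H$.

\section{A product formula}\label{sec:prod}
In this section we express the Gibbs operator in terms of $H$. Put $d_r=r(r+a)$ and
\[
Q_r(\la)=\prod_{j=0}^\infty\Big(1+\frac{\la}{d_{r+j}}\Big)^{-1}.
\]
Since $d_r+s(a-s)=(r+s)(r+a-s)$, Euler's product for the gamma function gives $Q_r\big(s(a-s)\big)=\beta(s)$, with $\beta$ as in \eqref{beta}.

\begin{thm}\label{thm:prod}
For the three families and all admissible $r,a,b$ we have $K_r=Q_r(H)$.
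\end{thm}

\begin{rem}\label{rem:prod}
(i) Let $u(t)$ be the diffusion on $I$ solving $du=(b-(a-1)u)\,dt+\sqrt{2V(u)}\,dB$. By It\^o's formula and Lemma \ref{lem:sa} its semigroup on $L^2(\Pi)$ is $e^{-tH}$. Let $T=\sum_{j\ge0}E_j/d_{r+j}$, with independent standard exponential variables $E_j$. Then $\E e^{-\la T}=Q_r(\la)$. So one step of the chain $(\te_n)$ amounts to running the diffusion for an independent time $T$.

(ii) In case (HS), formula \eqref{HS} below shows that $\cL$ acts on $e_r(x,\te)$ as a difference operator in $x$. With $x=2X$, $b=2t$, $R=2k_1$ and $r=2k_2$ it reads $-\cL e_r=\big(\Lambda+\frac14(a^2-1)\big)e_r$, where
\[
\begin{split}
\Lambda h(X)={}&\sum_\pm(k_2\mp iX)\big(k_1\mp i(X+t)\big)h(X\pm i)\\
&+\big[k_1(1-k_1)+k_2(1-k_2)-2X(X+t)\big]h(X).
\end{split}
\]
This is the Casimir operator of \cite[\S5.1]{GKR} for $\phi=\pi/2$, and $\omega_r$ is a multiple of the weight used there.
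\end{rem}

The proof rests on a factorization of $d_r-\cL$ into first order operators in $x$. Define
\[
\begin{array}{lll}
\text{(NB)} & \nabla h(x)=h(x)-h(x+1), & \nabla^th(x)=h(x)-h(x-1),\quad h(-1):=0,\\[2pt]
\text{(G)} & \nabla h=-h', & \nabla^th=h',\\[2pt]
\text{(HS)} & \nabla h(x)=\frac12\big(h(x+i)+h(x-i)\big), & \nabla^t=\nabla.
\end{array}
\]
In case (HS) we continue $\omega_r$ analytically from the real line.

\begin{lem}\label{lem:fact}
We have $\nabla e_r=e_{r+1}$ and $\ \omega_r\,(d_r-\cL)e_r=d_r\,\nabla^t(\omega_{r+1}e_{r+1})$.
\end{lem}
\begin{proof}
The first identity is clear. From $\partial_\te e_r=(x-ru)e_r$ and \eqref{L} we find
\[
(d_r-\cL)e_r=V^{-1}\big[rRV-(x-ru)(y-Ru)\big]e_r .
\]

In case (NB) we have $u/V=\ell$ and $1/V=\ell^2e^{-\te}$. The right hand side becomes
\[
(x+r)(y+R)\,e_{r+1}(x)-xy\,e_{r+1}(x-1).
\]
By \eqref{omega}, $d_r\omega_{r+1}(x)=(x+r)(y+R)\,\omega_r(x)$ and $d_r\omega_{r+1}(x-1)=xy\,\omega_r(x)$.

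In case (G) we have $u=1/\ell$, and the right hand side becomes
\[
(Rx+ry)\,e_{r+1}+xy\,\partial_xe_{r+1}.
\]
By \eqref{omega}, $d_r\omega_{r+1}=xy\,\omega_r$ and $d_r\omega_{r+1}'=(Rx+ry)\,\omega_r$.

In case (HS) we have $u=\tan\te$, and we obtain
\begin{equation}\label{HS}
\begin{split}
(d_r-\cL)e_r&=\big[(rR-xy)\cos\te+(Rx+ry)\sin\te\big]e_{r+1}\\
&=\tfrac12\sum_\pm(r\mp ix)(R\mp iy)\,e_{r+1}(x\pm i).
\end{split}
\end{equation}
By \eqref{omega}, $d_r\omega_{r+1}(x\pm i)=(r\mp ix)(R\mp iy)\,\omega_r(x)$. In each case the second identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
For real $g,h\in\cC$ put $\hat g_r(x)=\int e_r(x,\cdot)\,g\,d\Pi$. Then $Ag=\hat g_r/Z_r$, so
\[
\ip{K_rg}{h}=\int\hat g_r\,\hat h_r\,\omega_r\,dx .
\]
The function $e_r(x,\cdot)$ is smooth on $I$, so $\cL$ can be moved from $g$ to $e_r$. Lemma \ref{lem:fact} gives
\[
\ip{K_r(d_r-\cL)g}{h}=d_r\int\nabla^t(\omega_{r+1}\hat g_{r+1})\,\hat h_r\,dx
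=d_r\int\omega_{r+1}\hat g_{r+1}\,\nabla\hat h_r\,dx .
\]
We justify the last step. In cases (NB) and (G) it is a summation or an integration by parts. The transforms decay exponentially, the weight grows polynomially, and $\omega_{r+1}(0)=0$ in case (G). In case (HS) it is a shift of the contour by $\pm i$. Here $\omega_{r+1}$ is holomorphic for $|\Im x|<r+1$, and it is $O(|x|^Ce^{-\pi|\Re x|})$ at infinity in the strip $|\Im x|\le1$. The transforms are entire, and they are $O(e^{(\pi/2-\eta)|\Re x|})$ in this strip for some $\eta>0$.

Since $\nabla\hat h_r=\hat h_{r+1}$, we have proved
\begin{equation}\label{ladder}
K_r(d_r-\cL)g=d_rK_{r+1}g,\qquad g\in\cC.
\end{equation}
By Lemma \ref{lem:sa} this means $K_r=K_{r+1}(1+H/d_r)^{-1}$. Iterating,
\[
K_r=K_{r+n}\prod_{j=0}^{n-1}(1+H/d_{r+j})^{-1}.
\]
The product tends strongly to $Q_r(H)$, so it remains to show that $K_r\to1$ strongly as $r\to\infty$. Let $g$ be a bounded continuous real function of $u\in\R$. Since $0\le K_r\le1$, and conditional expectation is the best predictor in mean square,
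\[
\|(1-K_r)g\|^2\le\ip{(1-K_r)g}{g}=\E\big(g(u)-Ag(x)\big)^2\le\E\big(g(u)-g(x/r)\big)^2 .
\]
Given $u$, the variable $x/r$ has mean $u$ and variance $V(u)/r$. So the right hand side tends to $0$ by dominated convergence. Such functions $g$ span a dense subspace of $L^2(\Pi)$.
\end{proof}

\section{The spectral decomposition}\label{sec:spec}
In this section we diagonalize $H$, and hence the samplers. We write the spectral parameter as $\la=s(a-s)$. The half-plane $\Re s<a/2$ is mapped bijectively onto $\C\setminus[a^2/4,\infty)$.

\subsection{Eigenfunctions and the Wronskian}
We need two solutions of $\cL F=-\la F$. In cases (NB) and (G) these are
\begin{align*}
F_s^-&=\F21{-s,\ s-a}{b}{-u}, & F_s^+&=u^s\F21{-s,\ 1-b-s}{1+a-2s}{-\frac1u}, &&\text{(NB)}\\
F_s^-&=\Big(\frac ub\Big)^sU\Big(-s,1+a-2s,\frac bu\Big), & F_s^+&=u^s\F11{-s}{1+a-2s}{\frac bu}. &&\text{(G)}
\end{align*}
Here $F^-_s\to1$ as $u\to0$, and $F_s^-=F_{a-s}^-$. In case (HS) put
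\[
\zeta=\tfrac12(1+iu),\qquad \delta=\tfrac12(1+a+ib),\qquad \gamma=1-\delta.
\]
In the variable $\zeta$ the equation is the hypergeometric equation with parameters $(-s,s-a;\gamma)$. Let $F_s^+$ be the solution on $\R$ which for $u>0$ equals
\[
F_s^+=(u-i)^s\F21{-s,\ \delta-s}{1+a-2s}{\frac1\zeta},
\]
and let $F_s^-$ be obtained from it by $(u,b)\mapsto(-u,-b)$.

In all cases $F_s^\pm$ is holomorphic in $s$ for $\Re s<(1+a)/2$, and $F_s^+\sim u^s$ as $u\to+\infty$. In case (HS) also $F^-_s\sim|u|^s$ as $u\to-\infty$. The Wronskian
\[
W(s)=Vw\,\big((F_s^-)'F_s^+-F_s^-(F_s^+)'\big)
\]
does not depend on $u$.

\begin{lem}\label{lem:W}
We have $W(s)=\dfrac{\Ga(1+a-2s)}{\Ga(a)\,\Ga(-s)}\,J(s)$, where $J(s)$ equals
\[
\frac{\Ga(a+b)}{\Ga(a+b-s)},\qquad b^s,\qquad
\frac{4^s\,\Ga(1+a-2s)\,|\Ga(\delta)|^2}{\Ga(1+a-s)\,\Ga(\delta-s)\,\Ga(\bar\delta-s)}
\]
in cases \textup{(NB)}, \textup{(G)} and \textup{(HS)} respectively. In particular, the zeros of $W$ in $\Re s\le a/2$ are the non-negative integers in this half-plane, and they are simple.
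\end{lem}
\begin{proof}
By analyticity we may assume $\Re s<a/2$. If $F_s^-\sim c\,u^{a-s}$ as $u\to+\infty$, then $W=C_+(a-2s)c$. The connection formulas for ${}_2F_1$ and $U$, see \cite[\S2.10, \S6.5]{Erd}, give
\[
c=\frac{\Ga(b)\Ga(a-2s)}{\Ga(-s)\Ga(a+b-s)}\quad\text{(NB)},\qquad c=\frac{b^{s-a}\,\Ga(a-2s)}{\Ga(-s)}\quad\text{(G)}.
\]
Since $1/C_+$ equals $\Ga(a)\Ga(b)/\Ga(a+b)$, respectively $\Ga(a)b^{-a}$, this settles these two cases.

In case (HS) we may assume $\delta\notin\Z$, by continuity in $b$. The function $F_s^\pm$ is $2^se^{\pm i\pi s/2}$ times the continuation from $\pm\Im\zeta>0$ of
\[
\begin{split}
(-\zeta)^s\F21{-s,\ \delta-s}{1+a-2s}{\frac1\zeta}
={}&\frac{\Ga(1+a-2s)\,\Ga(\delta)}{\Ga(\delta-s)\,\Ga(1+a-s)}\,Y_1\\
&+\frac{\Ga(1+a-2s)\,\Ga(-\delta)}{\Ga(-s)\,\Ga(\bar\delta-s)}\,(-\zeta)^\delta\,Y_2 .
\end{split}
\]
Here $Y_1={}_2F_1(-s,s-a;\gamma;\zeta)$ and $Y_2={}_2F_1(\delta-s,\delta+s-a;1+\delta;\zeta)$. The two continuations differ only in the factor $(-\zeta)^\delta=e^{\mp i\pi\delta}\zeta^\delta$. The $\zeta$-Wronskian of $Y_1$ and $\zeta^\delta Y_2$ is $\delta\,\zeta^{\delta-1}(1-\zeta)^{\bar\delta-1}$. Now use $d\zeta/du=i/2$, the reflection formula, and
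\[
Vw\,\zeta^{\delta-1}(1-\zeta)^{\bar\delta-1}=\frac{2^{1-a}}N=\frac{|\Ga(\delta)|^2}{\pi\,\Ga(a)}.\qedhere
\]
\end{proof}

From now on $s=a/2+i\rho$ in integrals over $\rho$, and in cases (NB) and (G) terms with the factor $C_-$ are omitted. We need a bound for the remaining functions $F_s^\mp$. In the variable $\log|u|$ the differential equation tends at infinity to an equation with constant coefficients, whose exponents $s$ and $a-s$ have real part $a/2$. In cases (NB) and (G), $F_s^-$ and its derivative are bounded near $0$. So Gronwall's inequality gives
\begin{equation}\label{growth}
|F_s^\mp|+\sqrt V\,|(F_s^\mp)'|\le C(1+|u|)^{3a/4},
\end{equation}
uniformly for bounded real $\rho$. In particular $\rho\mapsto F_s^\mp$ is continuous with values in $L^1(\Pi)$.

\subsection{Discrete and continuous spectrum}
For an integer $0\le j<a/2$ the series for $F_j^+$ terminates, and $F_j^+$ is a monic polynomial of degree $j$ in $u$. We put $p_j=F_j^+/\|F_j^+\|$.

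\begin{prop}\label{prop:H}
The operator $H$ has the simple eigenvalues $j(a-j)$, $0\le j<a/2$, with eigenfunctions $p_j$. The rest of its spectrum is $[a^2/4,\infty)$ and is absolutely continuous. For a bounded Borel function $f$ and bounded $g,h$,
\begin{equation}\label{planch}
\begin{split}
\ip{f(H)g}{h}={}&\sum_{0\le j<a/2}f\big(j(a-j)\big)\ip g{p_j}\ip{p_j}h\\
&+\frac2\pi\int_0^\infty f\Big(\frac{a^2}4+\rho^2\Big)\sum_\pm C_\pm\ip g{F_s^\mp}\ip{F_s^\mp}h\,\frac{\rho^2\,d\rho}{|W(s)|^2}.
\end{split}
\end{equation}
The continuous spectrum has multiplicity one in cases \textup{(NB)}, \textup{(G)}, and two in case \textup{(HS)}.
\end{prop}
\begin{proof}
Let $\Re s<a/2$. Then $F_s^+$ is square integrable at the right end of $I$, and $F_s^-$ at the left end. In case (NB), $F_s^-$ is smooth at $0$. Consider, for $W(s)\neq0$,
\[
G_s(u,v)=W(s)^{-1}F_s^-(\min\{u,v\})\,F_s^+(\max\{u,v\}).
\]
This kernel maps a test function supported in the interior of $I$ into the domain of the adjoint of $\cL|_\cC$, and it inverts $-\cL-\la$. By Lemma \ref{lem:sa} it is the kernel of $(H-\la)^{-1}$ with respect to $\Pi$. By Lemma \ref{lem:W} the spectrum below $a^2/4$ consists of the stated eigenvalues.

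The kernel extends continuously to $s=a/2+i\rho$, $\rho>0$, which corresponds to $\la+i0$. So the spectrum in $(a^2/4,\infty)$ is absolutely continuous, and by Stone's formula its density is $\pi^{-1}\Im G_s$. The point $a^2/4$ is not an eigenvalue, since its solutions behave like $u^{a/2}$ or $u^{a/2}\log u$ at $+\infty$.

To compute the density we apply Green's formula to $G_s(u,\cdot)$ and $\overline{G_s(\cdot,v)}$ on a truncated interval. This expresses $\Im G_s(u,v)$ through Wronskians at the two ends. The asymptotics of $F_s^\pm$ give
\[
Vw\,\big((F_s^\pm)'\,\overline{F_s^\pm}-F_s^\pm\,\overline{(F_s^\pm)'}\big)=\pm2i\rho\,C_\pm .
\]
For the lower sign in cases (NB), (G) this holds because $F_s^-$ is real. We obtain
\[
\Im G_s(u,v)=\frac{\rho}{|W(s)|^2}\sum_\pm C_\pm F_s^\mp(u)\,\overline{F_s^\mp(v)}.
\]
As $d\la=2\rho\,d\rho$, this proves \eqref{planch} for $g,h$ supported compactly in the interior of $I$. It extends to bounded $g,h$ by truncation, since $F_s^\mp\in L^1(\Pi)$. The multiplicity is the rank of the density, see \cite{We}. In case (HS) this rank is two, because $W(s)\ne0$.
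\end{proof}

\begin{thm}\label{thm:spec}
For the three families, $K$ and $\widetilde K$ have the simple eigenvalues
\[
\beta(j)=\frac{(r)_j}{(r+a-j)_j},\qquad 0\le j<a/2,
\]
and the absolutely continuous spectrum $[0,\beta(a/2)]$. There is no other spectrum. The continuous part has multiplicity one in cases \textup{(NB)}, \textup{(G)}, and two in case \textup{(HS)}. On functions of mean zero the norm of $K$ and $\widetilde K$ is
\[
\beta_*=\begin{cases}\dfrac r{r+a-1},&a\ge2,\\[8pt] \dfrac{\Ga(r+a/2)^2}{\Ga(r)\,\Ga(r+a)},&a\le2.\end{cases}
\]
\end{thm}
\begin{proof}
The function $Q_r$ has negative derivative on $[0,\infty)$ and tends to $0$ at infinity. Now combine Theorem \ref{thm:prod} and Proposition \ref{prop:H}.
\end{proof}

\subsection{Eigenfunctions of the chain $(x_n)$}
The density of $x_n$ with respect to $m$, given $x_0=x$, is $AK^{n-1}q_x$. Its value at $x'$ is $\ip{K^{n-1}q_x}{q_{x'}}$. So \eqref{planch} with $f=Q_r^{n-1}$ expands the $n$-step kernel in the polynomials $Ap_j$ and the functions $AF_s^\mp$. We now identify the latter.

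Let $s=a/2+i\rho$, $\rho>0$. Put $\varphi_s=F_s^-$ in cases (NB), (G), and $\varphi_s=Y_1/\Ga(\gamma)$ in case (HS). In case (HS) the Wronskian of $\varphi_s$ and $\overline{\varphi_s}$ is a non-zero multiple of $1/(\Ga(-s)\Ga(s-a))$, so these two functions have the same span as $F_s^\pm$. Define
\[
\Phi_s(x)=\begin{cases}
\displaystyle\F32{-x,\ -s,\ s-a}{r,\ b}{1},&\text{(NB)},\\[10pt]
\displaystyle\F21{-s,\ s-a}{r}{-\frac xb},&\text{(G)},\\[10pt]
\displaystyle\frac1{\Ga(\gamma)}\F32{\frac12(r+ix),\ -s,\ s-a}{r,\ \gamma}{1},&\text{(HS)}.
\end{cases}
\]
Up to normalization these are continuous dual Hahn polynomials in $\rho^2$, Jacobi functions, and the ${}_3F_2$-factors of the continuous Hahn functions of \cite{GKR}.

\begin{prop}\label{prop:eig}
We have $A\varphi_s=\beta(s)\Phi_s$, $A^*\Phi_s=\varphi_s$ and $\widetilde K\Phi_s=\beta(s)\Phi_s$.
\end{prop}
\begin{proof}
By \eqref{growth}, $\chi_k\varphi_s\to\varphi_s$ and $\cL(\chi_k\varphi_s)\to-\la\varphi_s$ in $L^1(\Pi)$. Here we use that $\cL z$ is bounded at infinity, and that in case (G) it is $O(1/u)$ at $0$. So \eqref{ladder} gives $(d_r+\la)K_r\varphi_s=d_rK_{r+1}\varphi_s$. The $K_r$ are contractions on $L^1(\Pi)$, so they also tend strongly to $1$ on this space. Hence $A^*A\varphi_s=\beta(s)\varphi_s$.

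By uniqueness of Laplace transforms it now suffices to prove $A^*\Phi_s=\varphi_s$ for $\te$ in some interval. In case (G) this is the classical Laplace transform of a ${}_2F_1$-function. In the other cases we integrate termwise, using
\[
\int(-x)_n\,f_\te(x)\,dx=(r)_n(-u)^n,\qquad \int\big(\tfrac12(r+ix)\big)_n\,f_\te(x)\,dx=(r)_n\,\zeta^n .
\]
In case (NB) this is allowed for $u<1$. In case (HS) it is allowed for $|\te|<\pi/4$. Indeed, $|\Ga(n+\frac{r+ix}2)|\le\Ga(n+\frac r2)$ bounds the $n$-th term of $\Phi_sf_\te$ by
\[
C(1+n)^{-(a+r+3)/2}\,|\Ga(\tfrac{r+ix}2)|\,e^{\te x}.\qedhere
\]
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}
Let $\Delta_n(x)$ be the total variation distance between $m$ and the law of $x_n$, given $x_0=x$. Then
\begin{equation}\label{Delta}
\Delta_n(x)=\tfrac12\big\|A(K^{n-1}q_x-1)\big\|_{L^1(m)}.
\end{equation}
Since $\|q_x\|^2=Z_{2r}(2x)/Z_r(x)^2$, Theorem \ref{thm:spec} gives the explicit bound
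\[
\Delta_n(x)\le\frac12\Big(\frac{Z_{2r}(2x)}{Z_r(x)^2}-1\Big)^{1/2}\beta_*^{\,n-1/2},\qquad n\ge1.
\]
In this section we determine the exact behaviour, first for fixed $x$ and then for large $x$.

\subsection{A fixed starting point}
For $a>1$ let $\bar x=rb/(a-1)$ be the mean of $m$. Put $\sigma=\psi'(r+a/2)$.

\begin{thm}\label{thm:TV}
For the three families and every starting point $x$ the following holds as $n\to\infty$.

\textup{(i)} If $a>2$, then
\[
\beta_*^{-n}\Delta_n(x)\to\frac{\int|x'-\bar x|\,m(x')\,dx'}{2\int(x'-\bar x)^2\,m(x')\,dx'}\;|x-\bar x| .
\]

\textup{(ii)} If $a=2$, then $n^{1/2}\beta_*^{-n}\Delta_n(x)\to c\,|x-\bar x|$, where $c>0$ does not depend on $x$.

\textup{(iii)} If $a<2$, then with $\Psi^\pm=AF^\pm_{a/2}$,
\[
n^{3/2}\beta_*^{-n}\Delta_n(x)\to\frac{\big\|\sum_\pm C_\pm\Psi^\mp(x)\,\Psi^\mp\big\|_{L^1(m)}}{4\sqrt\pi\,\sigma^{3/2}\,\beta_*\,W(a/2)^2}.
\]
This limit is positive for all $x$ with at most one exception.
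\end{thm}

\begin{rem}
The function $\log\beta$ is strictly convex on $[0,a]$ and symmetric about $a/2$. So $\beta(a/2)<\beta(1)$ for $1<a<2$. In this range the linear eigenfunction is integrable but not square integrable, and it does not govern the convergence.
\end{rem}

\begin{proof}
For $a>1$ the function $p=u-b/(a-1)$ satisfies $\cL p=-(a-1)p$, and $Ap(x)=(x-\bar x)/(r+a-1)$. Let $a>2$. By Theorem \ref{thm:spec},
\[
\beta_*^{-n}(K^nq_x-1)\to Ap(x)\,p/\|p\|^2\qquad\text{in }L^2(\Pi).
\]
Since $\|Ap\|^2=\beta_*\|p\|^2$, part (i) follows from \eqref{Delta}.

Let $a\le2$. The constants are then the only eigenfunctions. We split \eqref{planch} at $\rho=1$ and obtain, in $L^1(\Pi)$,
\begin{equation}\label{split}
K^nq_x-1=\frac2\pi\int_0^1\beta(s)^n\,h_\rho\,\frac{\rho^2\,d\rho}{|W(s)|^2}+O\big(\beta(\tfrac a2+i)^n\big),
\end{equation}
where $h_\rho=\sum_\pm C_\pm\ip{q_x}{F_s^\mp}F_s^\mp$. The error term is estimated in $L^2(\Pi)$ by the spectral theorem. By \eqref{growth}, $h_\rho$ is continuous in $L^1(\Pi)$ up to $\rho=0$. The function $\beta(a/2+i\rho)$ decreases strictly in $\rho$, and
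\[
\log\beta(a/2+i\rho)=\log\beta_*-\sigma\rho^2+O(\rho^4).
\]
So Laplace's method applies to \eqref{split}.

If $a=2$, then $W$ has a simple zero at $s=1$, and both $F_1^\pm$ are non-zero real multiples of $p$. So $\rho^2/|W(s)|^2$ has a positive limit, and $h_0$ is a fixed positive multiple of $Ap(x)\,p$. Hence $n^{1/2}\beta_*^{-n}(K^nq_x-1)$ tends in $L^1(\Pi)$ to a fixed positive multiple of $(x-\bar x)p$. This gives (ii).

If $a<2$, then $W(a/2)\ne0$, and
\[
n^{3/2}\beta_*^{-n}(K^nq_x-1)\to\frac{h_0}{2\sqrt\pi\,\sigma^{3/2}\,W(a/2)^2},\qquad h_0=\sum_\pm C_\pm\Psi^\mp(x)F^\mp_{a/2}.
\]
With \eqref{Delta} this gives the limit in (iii). Since $A$ is injective and $F^\pm_{a/2}$ are linearly independent, the limit is positive whenever $\Psi^-(x)\neq0$.

It remains to show that $\Psi^-$ has at most one zero. For real $0<s<a/2$ exactly one eigenvalue of $H$ lies below $s(a-s)$. By Sturm's oscillation theorem \cite{We}, $F_s^-$ then has exactly one zero. Zeros of solutions are simple, so by continuity $F^-_{a/2}$ has at most one. If it has none, then neither has $\Psi^-$. If it changes sign at $\te=\te_*$, then
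\[
Z_r(x)\,e^{-\te_*x}\,\Psi^-(x)=\int e^{(\te-\te_*)x}F^-_{a/2}\,\ell^r\,d\Pi
\]
is strictly monotone in $x$.
\end{proof}

\subsection{Distant starting points}
Put
\[
\mu=\psi(r+a)-\psi(r),\qquad v^2=\psi'(r)+\psi'(r+a).
\]

\begin{thm}\label{thm:cutoff}
Let $|x|\to\infty$, put $\xi=\log|x|$, and fix $c\in\R$. If
\[
n=\frac\xi\mu+c\,\frac{v\sqrt\xi}{\mu^{3/2}}+o(\sqrt\xi),
\]
then for the three families
\[
\Delta_n(x)\to\frac1{\sqrt{2\pi}}\int_c^\infty e^{-t^2/2}\,dt .
\]
\end{thm}
\begin{proof}
By the symmetry $(x,u,b)\mapsto(-x,-u,-b)$ in case (HS), we may assume $x\to+\infty$. Markov kernels contract the total variation distance. So $\Delta_n(x)$ lies between the distances of $\te_n$ and of $\te_{n-1}$ to $\Pi$, and it suffices to treat $\te_n$.

By Remark \ref{rem:prod}(i), the mean parameter of $\te_n$ is distributed as $u(S_n)$. Here $u(0)$ has the posterior law given $x$, and $S_n$ is an independent sum of $n$ independent copies of $T$. The explicit form of the posterior shows that $x/u(0)$ converges in law to a gamma variable of shape $r+a$. Hence $\log u(0)=\xi+O(1)$ in probability. Partial fractions give
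\[
\E T=\mu/a,\qquad \operatorname{Var}T=(v^2-2\mu/a)/a^2 .
\]

Fix $M>0$, and let $\tau$ be the hitting time of $M$ for the diffusion. For $\Re s\le0$ the function $F_s^+$ is bounded on $[M,\infty)$. So optional stopping gives, for $u>M$ and small $\kappa$ with $\Re\kappa\ge0$,
\[
\E_u\,e^{-\kappa\tau}=\frac{F_s^+(u)}{F_s^+(M)},\qquad s=\frac{a-\sqrt{a^2+4\kappa}}2=-\frac\kappa a+\frac{\kappa^2}{a^3}+O(\kappa^3).
\]
Since $F_0^+=1$, we first see that $\tau<\infty$ almost surely, and then we may take $\kappa$ imaginary. Moreover $F_s^+(u)\sim u^s$ uniformly for small $s$. Taking $\kappa=-it/\sqrt\xi$ we find that $(a\tau-\xi)/\sqrt\xi$ is asymptotically normal with mean $0$ and variance $2/a$. By the central limit theorem and independence, $a(S_n-\tau)/\sqrt\xi$ is asymptotically normal with mean $cv/\sqrt\mu$ and variance
\[
\frac{v^2-2\mu/a}\mu+\frac2a=\frac{v^2}\mu .
\]
So for every fixed $t_0\ge0$ the probability $\Prob(S_n<\tau+t_0)$ tends to the Gaussian integral in the theorem.

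If $u(0)>M$ and $S_n<\tau$, then $u(S_n)>M$. So the distance of $\te_n$ to $\Pi$ is at least $\Prob(S_n<\tau)-\Pi(u>M)-o(1)$. Letting $M\to\infty$ gives the lower bound. By the strong Markov property the distance is at most
\[
\Prob(S_n<\tau+t_0)+\sup_{t\ge t_0}\big\|\Prob_M(u(t)\in\cdot\,)-\Pi\big\|_{TV}.
\]
The supremum tends to $0$ as $t_0\to\infty$, by the ergodic theorem for one-dimensional diffusions with finite speed measure \cite[\S V.54]{RW}. This gives the upper bound.
\end{proof}

For $a>1$, convexity of $\log\beta$ gives $-\log\beta(1)<\mu$. So a bound of the form $C|x|\,\beta(1)^n$ overestimates the cutoff time by a constant factor, even when $\beta(1)$ is the true asymptotic rate.

\subsection{Student's distribution}
The usual sampler for Student's distribution on $\R^d$ with $\nu>0$ degrees of freedom alternates between $Y$ and its variance $u$. Here $Y\sim N(0,u\,I_d)$ given $u$, and $1/u$ is gamma distributed with shape and rate $\nu/2$. The statistic $x=|Y|^2/2$ is sufficient, so this is case (G) with $r=d/2$ and $a=b=\nu/2$. By Theorem \ref{thm:spec} the rate of the sampler is
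\[
\beta_*=\frac d{d+\nu-2}\quad(\nu\ge4),\qquad
\beta_*=\frac{\Ga(\frac d2+\frac\nu4)^2}{\Ga(\frac d2)\,\Ga(\frac d2+\frac\nu2)}\quad(\nu\le4).
\]
The two-block sampler for linear regression with a conjugate prior has the same form, and for it the first of these rates was found by Rajaratnam and Sparks \cite{RS}.

The number $\beta_*$ is also the maximal correlation of two consecutive states of the stationary chain, cf.~\cite{LWK}. For $d=\nu=1$ it follows that the two coordinates of the rotation invariant Cauchy distribution in the plane have maximal correlation $\Ga(\frac34)^2/\sqrt\pi=0.8472\ldots$

\begin{thebibliography}{99}

\bibitem{ALS} F.~Avram, N.N.~Leonenko, N.~\v Suvak, \emph{On spectral analysis of heavy-tailed Kolmogorov--Pearson diffusions}, Markov Process. Related Fields \textbf{19} (2013), 249--298.

\bibitem{Be} F.A.~Berezin, \emph{General concept of quantization}, Comm. Math. Phys. \textbf{40} (1975), 153--174.

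\bibitem{DKS1} P.~Diaconis, K.~Khare, L.~Saloff-Coste, \emph{Gibbs sampling, exponential families and orthogonal polynomials}, Statist. Sci. \textbf{23} (2008), 151--178.

\bibitem{DKS2} P.~Diaconis, K.~Khare, L.~Saloff-Coste, \emph{Gibbs sampling, conjugate priors and coupling}, Sankhy\=a A \textbf{72} (2010), 136--169.

\bibitem{DY} P.~Diaconis, D.~Ylvisaker, \emph{Conjugate priors for exponential families}, Ann. Statist. \textbf{7} (1979), 269--281.

\bibitem{Erd} A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger, F.G.~Tricomi, \emph{Higher Transcendental Functions}, Vol.~1, McGraw-Hill, 1953.

\bibitem{Gr} W.~Groenevelt, \emph{Laguerre functions and representations of $\su(1,1)$}, Indag. Math. (N.S.) \textbf{14} (2003), 329--352.

\bibitem{GK} W.~Groenevelt, E.~Koelink, \emph{Meixner functions and polynomials related to Lie algebra representations}, J. Phys. A \textbf{35} (2002), 65--85.

\bibitem{GKR} W.~Groenevelt, E.~Koelink, H.~Rosengren, \emph{Continuous Hahn functions as Clebsch-Gordan coefficients}, in: Theory and Applications of Special Functions, Dev. Math. \textbf{13}, Springer, 2005, 221--284.

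\bibitem{Le} G.~Letac, \emph{Comment: Lancaster probabilities and Gibbs sampling}, Statist. Sci. \textbf{23} (2008), 187--191.

\bibitem{LWK} J.S.~Liu, W.H.~Wong, A.~Kong, \emph{Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes}, Biometrika \textbf{81} (1994), 27--40.

\bibitem{Mo} C.N.~Morris, \emph{Natural exponential families with quadratic variance functions}, Ann. Statist. \textbf{10} (1982), 65--80.

\bibitem{RS} B.~Rajaratnam, D.~Sparks, \emph{MCMC-based inference in the era of big data: a fundamental analysis of the convergence complexity of high-dimensional chains}, arXiv:1508.00947.

\bibitem{RW} L.C.G.~Rogers, D.~Williams, \emph{Diffusions, Markov Processes and Martingales}, Vol.~2, Cambridge University Press, 2000.

\bibitem{We} J.~Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Math. \textbf{1258}, Springer, 1987.

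\bibitem{Wo} E.~Wong, \emph{The construction of a class of stationary Markoff processes}, Proc. Sympos. Appl. Math. \textbf{16}, Amer. Math. Soc., 1964, 264--276.

\bibitem{Zh} G.~Zhang, \emph{Berezin transform on line bundles over bounded symmetric domains}, J. Lie Theory \textbf{10} (2000), 111--126.

\end{thebibliography}

\end{document}
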